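\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Mbar}{\overline M}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Cont}{Cont}

\title{Congruences between genera in Landau--Ginzburg theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary Landau--Ginzburg orbifold, we prove a von Staudt--Clausen theorem for the Fan--Jarvis--Ruan--Witten invariants with narrow insertions. It expresses the polar part of a genus-$g$ invariant at an admissible prime $p>g+1$ through invariants of lower genus and the $p$-adic Gamma function. The proof is by localization modulo $p$ on the moduli of spin curves. We apply the theorem to the cubic in nine variables, which is mirror to a rigid Calabi--Yau threefold. Its invariants give the Hecke eigenvalues of that threefold modulo $p$ at the split primes, and their generating function satisfies no algebraic differential equation.
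\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
In this paper we compute the polar parts, at large primes, of the Fan--Jarvis--Ruan--Witten (FJRW) invariants in every genus.

Let $W(X_1,\dots,X_s)$ be a nondegenerate quasi-homogeneous polynomial with charges $q_1,\dots,q_s$. We put $q=\sum q_\alpha$ and $\hat c=s-2q$. Let $G$ be a finite group of diagonal symmetries of $W$ containing $J=(e^{2\pi iq_\alpha})_\alpha$. The FJRW theory of $(W,G)$ is a cohomological field theory of central charge $\hat c$ \cite{FJR}.

In higher genus this theory is usually studied by comparison with Gromov--Witten theory. Zhou's wall-crossing formula \cite{Zhou} was a step towards the Landau--Ginzburg/Calabi--Yau correspondence in all genera. That correspondence is now known for the quintic and for Fermat hypersurfaces \cite{GJR,Fermat}. Two questions go beyond it. The first concerns arithmetic. The denominators of the invariants of a Calabi--Yau threefold are governed by the Gopakumar--Vafa formula \cite{GV,IP}, which is an expansion in curve classes. There are no curve classes in FJRW theory, so something else must govern its denominators. The second concerns theories with no Calabi--Yau phase. The basic example is the cubic in nine variables, whose genus-$0$ theory has no quantum corrections. One would like to know whether its higher-genus invariants see the rigid threefold to which it is mirror.

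We study both questions directly on the moduli of spin curves. For $p>g+1$, a denominator $p$ can only come from a component of genus $(p-1)/2$ that is a cyclic cover of $\mathbb P^1$ branched at three points. We compute the contribution of these components. No semisimplicity, concavity or Calabi--Yau condition is assumed.

The results are congruences modulo the first power of $p$, in the range $p>g+1$. They fall short of a full Gopakumar--Vafa formula, which would also treat the small primes, and they do not compute the invariants themselves.

\subsection{The statement of the results}\label{sec:statement}
We write $\gamma\in G$ as $(e^{2\pi i\theta_\alpha(\gamma)})_\alpha$ with $\theta_\alpha(\gamma)\in[0,1)$, and put $\age\gamma=\sum_\alpha\theta_\alpha(\gamma)$. The element $\gamma$ is narrow if no $\theta_\alpha(\gamma)$ is zero, and broad otherwise. The state space is $H=\bigoplus_\gamma H_\gamma$. A narrow sector $H_\gamma$ is spanned by one vector $\phi_\gamma$, and $\phi_J$ is the unit. We denote the cohomological field theory by $\Omega_{g,n}$. For narrow $\gamma_1,\dots,\gamma_n$ we study the numbers
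\begin{equation}\label{eq:inv}
\langle\psi^{d_1}\phi_{\gamma_1},\dots,\psi^{d_n}\phi_{\gamma_n}\rangle_g
=\int_{\Mbar_{g,n}}\Omega_{g,n}(\phi_{\gamma_1},\dots,\phi_{\gamma_n})\prod_j\psi_j^{d_j}\in\mathbb Q .
\end{equation}
The normalization is recalled in Section \ref{sec:fjrw}.

We call a prime $p\ge5$ \emph{admissible} if $p\nmid|G|$ and $\gamma^p=\gamma$ for every broad $\gamma\in G$. We call it \emph{split} if $\gamma^p=\gamma$ for every $\gamma\in G$. Split primes are admissible. If $W$ is homogeneous of degree $r$ and $G=\langle J\rangle$, then every $p\geq 5$ not dividing $r$ is admissible. We fix an admissible prime and put
\[
h=\frac{p-1}2 .
\]
For $\gamma\in G$, let $\gamma'\in G$ be its unique $p$-th root. We define $H_\gamma\to H_{\gamma'}$, $v\mapsto v'$, to be the identity if $\gamma$ is broad and to be $\phi_\gamma\mapsto\phi_{\gamma'}$ if $\gamma$ is narrow.

We first define a weight. Let $\Gamma_p$ be Morita's $p$-adic Gamma function. We put
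\[
\Gamma_p(\gamma)=\prod_\alpha\Gamma_p(\theta_\alpha(\gamma)),\qquad
k(\gamma)=p\age\gamma'-\age\gamma\in\mathbb Z,\qquad
\rho=\leg2p\Gamma_p(\tfrac12),
\]
where the parentheses denote the Legendre symbol. Let
\[
\mathcal T=\{(t_1,t_2,t_3)\in(\Fp^\times)^3:\ t_1^{-1}+t_2^{-1}+t_3^{-1}=0\}.
\]
Note that $t_i+t_j\ne0$ on $\mathcal T$. For $\beta=(\beta_1,\beta_2,\beta_3)\in G^3$ with $\beta_1\beta_2\beta_3=J^p$, the number $D(\beta)=\hat c(h-1)+\sum_i(\age\beta_i-q)$ is an integer. For $t\in\mathcal T$ we define
\begin{equation}\label{eq:weight}
w_\beta(t)=(-1)^{D(\beta)}\leg{|G|}p\rho^{s-1}\prod_{i=1}^3\leg{t_i}p^{s-1}t_i^{-k(\beta_i)}\,\Gamma_p(\beta_i)\in\Fp^\times .
\end{equation}

Next we define the graphs. A \emph{tripod} is a connected stable graph $\Lambda$ with the following structure.
\begin{enumerate}
\item There is a distinguished vertex $v_0$ of genus $0$ with exactly three half-edges, numbered $1,2,3$. Every edge meets $v_0$; a loop at $v_0$ is allowed.
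\item There are $n$ numbered legs. There may be further legs at $v_0$, called free legs.
\item Every half-edge carries a sector. The $j$-th numbered leg carries $\gamma_j$, a free leg carries $J$, and the two halves of an edge carry inverse sectors. The sectors $\beta(\Lambda)=(\beta_1,\beta_2,\beta_3)$ at $v_0$ have product $J^p$.
\end{enumerate}
We place the trilinear form $(v_1,v_2,v_3)\mapsto\Omega_{0,3}(v_1',v_2',v_3')$ at $v_0$, the class $\Omega$ at each other vertex, and the narrow generators at the legs. Contracting along each edge in its sector gives a class $\Omega_\Lambda$ on $\prod_{v\ne v_0}\Mbar_{g(v),n(v)}$. We define
\begin{equation}\label{eq:cont}
\Cont_\Lambda(t)=\int\Omega_\Lambda\prod_{j=1}^n\psi_j^{d_j}\prod_{\text{free legs}}(-\psi)\prod_{\text{edges}}\frac1{-\psi-\psi'} .
\end{equation}
Here $\psi$ means $-t_i$ at the $i$-th half-edge of $v_0$, and the integrand is expanded in the remaining $\psi$-classes. We will see that the coefficients of this expansion are $p$-integral when $\Lambda$ has genus less than $h$. So $\Cont_\Lambda(t)\in\Fp$ is defined.

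Our main result is the following.
\begin{theorem}\label{thm:main}
Let $p$ be admissible. If $g<h$, the invariant \eqref{eq:inv} is $p$-integral. If $h\le g<p-1$, then $p$ times it is $p$-integral, and
\[
p\,\langle\psi^{d_1}\phi_{\gamma_1},\dots,\psi^{d_n}\phi_{\gamma_n}\rangle_g
\equiv-\frac16\sum_{t\in\mathcal T}\sum_\Lambda w_{\beta(\Lambda)}(t)\Cont_\Lambda(t)\pmod p,
\]
where $\Lambda$ runs over the tripods of genus $g-h$.
\end{theorem}

We now turn to the Calabi--Yau threefold case, by which we mean $\hat c=3$ and $G\subset SL_s(\mathbb C)$. A narrow state $\phi_\gamma$ is marginal if $\age\gamma=q+1$. For $g\ge2$, let $\Theta_g=\langle\ \rangle_g$ be the invariant without insertions. Let $\chi=24\langle\psi\phi_J\rangle_1$. At a split prime the graph sum collapses.

\begin{corollary}\label{cor:cy}
Assume that $\hat c=3$, that $G\subset SL_s(\mathbb C)$ and that $p$ is split. Put
\[
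u_p=(-1)^{q(h+1)}\leg{|G|}p\prod_{\alpha=1}^s\Gamma_p(q_\alpha).
\]
Then $p\,\Theta_{h+1}\equiv-u_p\,\chi/24\pmod p$. For $2\le g<h$ and marginal $\phi_{\gamma_1},\dots,\phi_{\gamma_n}$, $n\geq0$,
\begin{equation}\label{eq:cy}
p\,\langle\phi_{\gamma_1},\dots,\phi_{\gamma_n}\rangle_{g+h}\equiv(2-2g)\,u_p\,\langle\phi_{\gamma_1},\dots,\phi_{\gamma_n}\rangle_g\pmod p .
\end{equation}
In particular, if $\chi\ne0$ then $\Theta_g\ne0$ for infinitely many $g$.
\end{corollary}

The coefficients of the Gopakumar--Vafa series $(2\sin\frac\lambda2)^{2g_0-2}$, $g_0\geq2$, satisfy the same congruence as \eqref{eq:cy} with $(-1)^h$ in place of $u_p$. Thus \eqref{eq:cy} is a first-order analogue of the Gopakumar--Vafa formula, twisted by a product of Gamma values.

Finally let $W=X_1^3+\dots+X_9^3$ and $G=\langle J\rangle$. The state space has $h^{1,1}=0$ and $h^{2,1}=84$, so it is not the cohomology of a K\"ahler threefold. The mirror is a rigid Calabi--Yau threefold obtained from the cube of the Fermat cubic curve. Its modular form is the weight-$4$ newform $\eta(3\tau)^8=\sum a_ne^{2\pi in\tau}$; see \cite{CDP,KLS}. We define a series $y$ and numbers $\Xi_g$ by
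\[
y=-7+\sum_{g\ge2}(2g-2)\Theta_g\lambda^{2g-2},\qquad
\sum_{g\ge2}\Xi_g\lambda^{2g-4}=\lambda\frac{dy}{d\lambda}+y^2-4y+3 .
\]

\begin{theorem}\label{thm:cubic}
For the cubic in nine variables, the following hold for $p\geq5$ and $2\le g<h$.
\begin{enumerate}
\item If $p\equiv1\pmod 3$, then $p\,\Theta_{h+1}\equiv7a_p$ and $p\,\Theta_{g+h}\equiv(2-2g)\,a_p\Theta_g\pmod p$.
\item If $p\equiv2\pmod 3$, then $p\,\Theta_{h+1}\equiv0$ and $p\,\Theta_{g+h}\equiv-\Gamma_p(\frac23)^9\,\Xi_g\pmod p$.
\end{enumerate}
In both cases $\Theta_g$ is $p$-integral for $g\le h$.
\end{theorem}

The two congruences together rule out an equation of Painlev\'e type for this theory.

\begin{theorem}\label{thm:trans}
For the cubic in nine variables, the series $\sum_{g\geq2}\Theta_g\lambda^{2g-2}$ satisfies no algebraic differential equation over $\mathbb C(\lambda)$.
\end{theorem}

The models for these congruences are the von Staudt--Clausen theorem and its analogue for the lemniscatic curve, due to Hurwitz \cite{Hurwitz}. Itzykson--Zuber \cite{IZ}, Liu--Xu \cite{LX} and Holmes \cite{Holmes} related the denominators of $\psi$-class and Hodge integrals to automorphisms of stable curves. Those works concern common denominators, whereas Theorem \ref{thm:main} gives the residue of each invariant. For the $p$-adic properties of genus-$0$ invariants of Calabi--Yau threefolds, see Bai--Lee--Pomerleano \cite{BLP}. Kharel--Lynker--Schimmrigk \cite{KLS} found the modular form of the rigid threefold in the point counts of the Fermat cubic sevenfold. Theorem \ref{thm:cubic} finds it in invariants that do not depend on the choice of the cubic. Our localization argument is an orbifold version of the classical one for $\mathbb Z/p$-actions \cite{Quillen}.

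\subsection{Plan of the paper}
In Section \ref{sec:fjrw}, we recall the FJRW class and lift it to integral cohomology. In Section \ref{sec:auto}, we describe the spin curves with an automorphism of order $p$. In Section \ref{sec:loc}, we compute the contribution of each fixed-point component and prove Theorem \ref{thm:main}. In Section \ref{sec:cy}, we evaluate the graph sum for $\hat c=3$ and prove the remaining statements.

\subsection{Conventions}
The ground field is $\mathbb C$. The cohomology of a stack is that of its classifying space. We write $\Zp$ for the ring of $p$-integral rational numbers. We use the standard identities
\[
\Gamma_p(0)=1,\qquad \Gamma_p(x+1)=\begin{cases}-x\,\Gamma_p(x)&p\nmid x,\\-\Gamma_p(x)&p\mid x,\end{cases}
\qquad\Gamma_p(x)\Gamma_p(1-x)=(-1)^{x_0},
\]
where $x_0\in\{1,\dots,p\}$ is congruent to $x$. The class of $\Gamma_p(x)$ modulo $p$ depends only on $x$ modulo $p$.

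Let $\sigma$ have order $p$. A line has weight $t\in\Fp$ if $\sigma$ acts on it by $e^{2\pi it/p}$. Its equivariant first Chern class is $tu$, where $u\in H^2(B\mathbb Z/p;\mathbb Z)$ is the generator. At a fixed point of a curve with tangent weight $t$, a linearizing coordinate has weight $-t$.

\section{The FJRW class and its integral lift}\label{sec:fjrw}

\subsection{The moduli of spin curves}
We follow \cite{CLL,PV}. A $G$-spin curve is a balanced twisted curve $C$ with line bundles $L_1,\dots,L_s$ and compatible isomorphisms
\[
\bigotimes_\alpha L_\alpha^{m_\alpha}\cong\omega_{\log}^{\sum m_\alpha q_\alpha},
\]
one for each $G$-invariant Laurent monomial $\prod X_\alpha^{m_\alpha}$. We require that $L=\bigoplus L_\alpha$ is representable and that the coarse pointed curve is stable. Let $\Mbar^G_{g,\gamma}$ be the stack of spin curves with monodromies $\gamma=(\gamma_1,\dots,\gamma_n)$. It is a smooth proper Deligne--Mumford stack. When nonempty, it has degree $|G|^{2g-1}$ over $\Mbar_{g,n}$.

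The deformations of a spin curve are those of its twisted curve. The automorphisms that are trivial on the coarse curve form a group whose order divides a power of $|G|$. Near a point of monodromy $\beta$ with coarse coordinate $z$, the sections of $L_\alpha$ are spanned by
\begin{equation}\label{eq:sections}
z^{\theta_\alpha(\beta)+k}(dz/z)^{q_\alpha},\qquad k\ge0 .
\end{equation}

Assume that the markings are narrow. A field $\varphi\in H^0(C,L)$ defines the cosection
\begin{equation}\label{eq:cosection}
H^1(C,L)\longrightarrow H^1(C,\omega_C)\overset{\mathrm{tr}}\longrightarrow\mathbb C,\qquad\dot\varphi\longmapsto\mathrm{tr}\sum_\alpha\dot\varphi_\alpha\,\partial_\alpha W(\varphi),
\end{equation}
which is nonzero unless $\varphi=0$. Put $D=-\chi(C,L)=\hat c(g-1)+\sum_j(\age\gamma_j-q)$. Let $c\in H^{2D}(\Mbar^G_{g,\gamma};\mathbb Q)$ be dual to $(-1)^D$ times the cosection localized virtual class. By \cite{CLL}, this is the class of Fan--Jarvis--Ruan. Thus
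\[
\Omega_{g,n}(\phi_{\gamma_1},\dots,\phi_{\gamma_n})=|G|^{1-g}\,\mathrm{st}_*c,
\]
where $\mathrm{st}$ is the map to $\Mbar_{g,n}$. This is also the normalization of \cite{Zhou}.

\subsection{The axioms}
We use the following facts from \cite[Section 4]{FJR}; see also \cite[Section 4]{CLL} and \cite[Section 5]{PV}.

The sector $H_\gamma$ has degree $\age\gamma-q+\frac12\dim(\mathbb C^s)^\gamma$, and $\Omega_{g,n}(v_1,\dots,v_n)$ has complex degree $\hat c(g-1)+\sum\deg v_j$. The unit $\phi_J$ is flat, so the string and dilaton equations hold. The pairing of $\phi_\gamma$ with $\phi_{\gamma^{-1}}$ is $1$.

The gluing axiom holds sector by sector. Let $\Lambda$ be a stable graph of genus $g$ with sectors on its half-edges, narrow on the legs. Let $\Mbar^G_\Lambda$ be the stack of spin curves with distinguished nodes as prescribed by $\Lambda$. Let $\ell_e$ be the order of the sector of an edge $e$. Then
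\begin{equation}\label{eq:gluing}
|G|^{1-g}\prod_e\ell_e\cdot\mathrm{st}_*\big(c|_{\Mbar^G_\Lambda}\big)\in H^*\Big(\prod_v\Mbar_{g(v),n(v)}\Big)
\end{equation}
is the contraction of the classes $\Omega_{g(v),n(v)}$ in the given sectors. This extends to disconnected graphs, with $1-g$ additive and $c$ multiplicative.

Two operations change neither $R\pi_*L$ nor the cosection. The first adds a marking of sector $J$ at a smooth point. The second cuts a narrow node. Gluing is a fibre product over the rigidified inertia stack of $BG$ \cite[Section 5.2]{AGV}. Hence cutting a narrow edge $e$ is a finite \'etale map of degree $|G|/\ell_e$.

\subsection{The integral class}
Consider a family $\pi:C\to S$ of spin curves with narrow markings over a smooth proper Deligne--Mumford stack. The curves may be disconnected.

\begin{definition}
A \emph{Koszul datum} for the family consists of a resolution $[A\xrightarrow{d}B]$ of $R\pi_*L$ by vector bundles and a continuous fibre-preserving map $\kappa:A\to B^\vee$, such that
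\begin{enumerate}
\item $\kappa(a)(da)=0$ for all $a\in A$;
\item if $da=0$, then $\kappa(a)$ is induced by the cosection \eqref{eq:cosection} of the field $a$.
\end{enumerate}
\end{definition}

Polishchuk--Vaintrob construct such a datum, with $\kappa$ polynomial, for the universal family \cite[Section 4.2]{PV}. It defines their fundamental Koszul factorization, whose potential is zero in the narrow case.

Choose a Hermitian metric on $B$, and let $\bar\kappa(a)\in B$ be the vector dual to $\kappa(a)$. The vectors $da$ and $\bar\kappa(a)$ are orthogonal, and they vanish together only at $a=0$. So $d+\bar\kappa$ is a section of the pullback of $B$ to $A$ that vanishes only on the zero section. It has a localized Euler class in
\[
H^{2\operatorname{rk}B}(A,A\setminus0;\mathbb Z)\cong H^{2D}(S;\mathbb Z).
\]
Let $\tilde c$ be $(-1)^D$ times this class.

\begin{lemma}\label{lem:integral}
The class $\tilde c$ does not depend on the Koszul datum. Its image in rational cohomology is the pullback of $c$.
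\end{lemma}
\begin{proof}
For a fixed resolution the possible $\kappa$ form a convex set, and so do the metrics. Adding a complex $[E\xrightarrow{\mathrm{id}}E]$ does not change $\tilde c$. Given two resolutions, a partition of unity gives a continuous chain map $[A\to B]\to[A'\to B']$ inducing the identity on the cohomology of each fibre. After adding $[A'\xrightarrow{\mathrm{id}}A']$ to the source, the map becomes surjective with acyclic kernel, and then it splits. This proves independence.

It remains to treat the polynomial datum on $\Mbar^G_{g,\gamma}$. The zero locus of $d$ is the moduli of spin curves with fields. As $x\to\infty$, the graph of $xd$ degenerates to the normal cone of this locus. Throughout the degeneration it meets the graph of $-\bar\kappa$ only over the zero section of $A$. So the localized Euler class is the intersection of the normal cone with the graph of $-\bar\kappa$. By the topological description of the localized Gysin map \cite[Appendix]{KL}, this is the cosection localized virtual class.
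\end{proof}

From now on we write $c$ for $\tilde c$.

\section{The spin curves with an automorphism of order $p$}\label{sec:auto}

In this section and the next, $p$ is admissible and $g<p-1$.

\subsection{The underlying stable curves}
For $t\in\mathcal T$ choose positive integers $m_i\equiv t_i^{-1}$. Let $Y_t$ be the smooth projective model of $y^p=x^{m_1}(x-1)^{m_2}$, with the automorphism $\sigma(x,y)=(x,e^{2\pi i/p}y)$. It has genus $h$. The fixed points $x_1,x_2,x_3$ lie over $0,1,\infty$ and have tangent weights $t_1,t_2,t_3$. Every $\mathbb Z/p$-cover of $\mathbb P^1$ with three ordered ramification points is isomorphic to exactly one $Y_t$, and the isomorphism is unique up to a power of $\sigma$.

\begin{lemma}\label{lem:curves}
Let $C$ be a stable pointed curve of genus $g$, and let $\sigma$ be an automorphism of order $p$. Then $C$ has a unique component of geometric genus $h$, and $\sigma$ is the identity on all other components. The normalization $Y$ of this component is equivariantly isomorphic to some $Y_t$, and its special points are among $x_1,x_2,x_3$. Moreover $p^2\nmid|\mathrm{Aut}(C)|$.
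\end{lemma}
\begin{proof}
We first show that $\sigma$ acts trivially on the dual graph. It acts trivially on the rational first homology of the graph, whose dimension is less than $p-1$. By the trace formula, the number $V$ of moved vertices equals the number $E$ of moved edges. A moved vertex has no legs, and it has genus $0$ since $g<p$. So it has at least three half-edges, all belonging to moved edges. Hence $2E\ge3V$, and $V=E=0$.

Thus $\sigma$ fixes all special points. Let $Y$ be the normalization of a component on which $\sigma\ne1$. Stability and $p\ge5$ imply $g(Y)\ge2$. Let $b$ be the number of fixed points. Then $b\ne1$ and
\[
2g(Y)-2=p\big(2g(Y/\sigma)-2\big)+b(p-1).
\]
Since $g(Y)<p-1$, we get $g(Y/\sigma)=0$, $b=3$ and $g(Y)=h$. There is only one component of this genus because $g<2h$.

A subgroup of order $p^2$ would be abelian and would contain such a $\sigma$. It would act on $Y/\sigma=\mathbb P^1$ preserving three points, hence trivially. Then some element of order $p$ would act trivially on $Y$, which we have just excluded.
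\end{proof}

\subsection{The fixed-point components and their normal bundles}
Let $X=\Mbar^G_{g,\gamma}$, and let $S\subset X$ be the locus where $p$ divides the order of the automorphism group. As $p\nmid|G|$, an automorphism $\sigma$ of order $p$ of a spin curve has order $p$ on the coarse curve. It is trivial, as an automorphism of the spin curve, away from the component $Y$. In particular $S$ is empty if $g<h$.

Choose an ordering of the three fixed points on $Y$. This determines $t\in\mathcal T$. It also determines a tripod $\Lambda$ of genus $g-h$. The vertex $v_0$ stands for $Y$, and the other vertices stand for the connected components of the rest of the curve. The free legs stand for those $x_i$ that are not special points. The relation $\beta_1\beta_2\beta_3=J^p$ holds because $\omega_Y(x_1+x_2+x_3)$ has degree $p$.

Let $T_{t,\Lambda}$ be the stack of spin curves with an automorphism $\sigma$ of order $p$ and an equivariant isomorphism $Y\cong Y_t$, whose tripod is $\Lambda$. By Lemma \ref{lem:curves}, its automorphism groups have order prime to $p$.

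\begin{lemma}\label{lem:fixed}
The locus $S$ is a smooth closed substack of positive codimension. There is a finite \'etale map
\[
j:\coprod_{t,\Lambda}T_{t,\Lambda}\times B\mathbb Z/p\longrightarrow S
\]
whose degree is everywhere congruent to $-6$ modulo $p$. The group $\mathbb Z/p$ acts without invariants on the normal bundle $N$ of $S$. With coefficients in $\Zp$ and with $u$ inverted,
\begin{equation}\label{eq:normal}
e(N)=e\big(H^1(Y_t,T_{Y_t}(-x_1-x_2-x_3))\big)\prod_{\text{\rm free legs}}\frac1{-\psi}\prod_{\text{\rm edges}}\frac{-\psi-\psi'}{\ell_e},
\end{equation}
where $\psi=-t_iu$ at $x_i$.
\end{lemma}
\begin{proof}
Consider the deformations that preserve the nodes on $Y$ and the curve $Y$ with its special points. They are fixed by $\sigma$. There are two kinds of remaining directions.

The first kind smooths a node $e$ on $Y$. It gives a line bundle whose $\ell_e$-th power is the product of the two coarse tangent lines. That product has weight $t_i$ or $t_i+t_j$, which is nonzero.

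The second kind deforms $Y$ with its special points. It gives the quotient of $H^1(T_Y(-x_1-x_2-x_3))$ by the tangent lines at the free legs. The invariant part of this $H^1$ is $H^1(\mathbb P^1,\mathcal O(-1))=0$.

So the fixed locus of $\sigma$ in a versal deformation is exactly the locus described at the start. It has positive codimension as $h\ge2$, and it does not depend on $\sigma$. Hence $S$ is smooth and \eqref{eq:normal} holds. Moreover the stack of pairs consisting of a spin curve and an automorphism of order $p$ is finite \'etale over $S$. Its degree is the number of elements of order $p$ in the automorphism group. By Lemma \ref{lem:curves} and Sylow's theorem, this number is $-1$ modulo $p$. Ordering the fixed points multiplies the degree by $6$.

Over the resulting stack, $\coprod T_{t,\Lambda}$ is a $\mathbb Z/p$-torsor on which the central automorphism $\sigma$ acts by the generator. This identifies the stack with $\coprod T_{t,\Lambda}\times B\mathbb Z/p$.
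\end{proof}

\section{The localization formula modulo $p$}\label{sec:loc}

All cohomology in this section has coefficients in $\Zp$.

\subsection{The polar part of an integral}
Suppose that the automorphism groups of a smooth Deligne--Mumford stack have order prime to $p$. Then its cohomology is that of its coarse space. So it vanishes above the top degree, and compactly supported classes have integrals in $\Zp$. This applies to $X\setminus S$ and to each $T_{t,\Lambda}$.

\begin{lemma}\label{lem:residue}
Let $\xi\in H^{2\dim X}(X)$. Suppose that for each $T=T_{t,\Lambda}$, of dimension $d$, there are classes $b_i\in H^{2i}(T)$ such that
\begin{equation}\label{eq:hyp}
j^*\xi=e(N)\sum_{i=0}^db_iu^{d-i}
\end{equation}
after inverting $u$. Then $p\int_X\xi\in\Zp$ and
\[
p\int_X\xi\equiv-\frac16\sum_T\int_Tb_d\pmod p .
\]
\end{lemma}
\begin{proof}
The circle bundle over $T\times B\mathbb Z/p$ with Euler class $u$ is $T\times S^1$. By the Gysin sequence, multiplication by $u$ is injective in degrees greater than $2d$. Since $d<\dim X$, the equation \eqref{eq:hyp} holds before inverting $u$.

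Let $b$ be the class that equals $\sum b_iu^{d-i}$ on each $T\times B\mathbb Z/p$. Put $\bar b=j_*b/\deg j\in H^*(S)$. Then $e(N)\bar b=\xi|_S$. If $\iota:S\to X$ is the inclusion, it follows that $\xi-\iota_*\bar b$ restricts to zero on $S$. This class therefore comes from $H^*_c(X\setminus S)$, and its integral lies in $\Zp$. Finally $\int_{T\times B\mathbb Z/p}b=\frac1p\int_Tb_d$, and $\deg j\equiv-6$ on each component of $S$.
\end{proof}

We pull back a Koszul datum from $X$ to $T\times B\mathbb Z/p$. It splits into fixed and moving parts, $A=A^f\oplus A^m$ and $B=B^f\oplus B^m$. The section $d+\bar\kappa$ is equivariant, so it maps $A^f$ to $B^f$. Let $c^f\in H^*(T)$ be the signed localized Euler class of this restriction. The Thom class of $A$ restricts on $A^f$ to $e(A^m)$ times the Thom class of $A^f$. Hence, after inverting $u$,
\begin{equation}\label{eq:split}
j^*c=c^f\cdot\frac{e\big((B^m)^\vee\big)}{e\big((A^m)^\vee\big)} .
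\end{equation}
We compute the two factors in turn.

\subsection{The fixed part}
\begin{lemma}\label{lem:fixedpart}
Let $\Psi$ be a monomial in the $\psi$-classes at the vertices other than $v_0$. Then
\[
|G|^{1-g}\prod_e\ell_e\int_{T_{t,\Lambda}}c^f\,\Psi=|G|^{-h}\int\Omega_\Lambda\Psi .
\]
In particular $\int\Omega_\Lambda\Psi\in\Zp$.
\end{lemma}
\begin{proof}
Mark the free legs with the sector $J$, and cut the narrow edges of $\Lambda$. Then take the quotient by $\sigma$, which replaces $Y$ by $\mathbb P^1$. We claim that the spin structure descends.

Near $x_i$ the quotient map $f$ is $z\mapsto z^p$. The order of $\beta_i$ is prime to $p$, so $\sigma$ has a unique lift of order $p$ to an orbifold chart. The lift fixes $dz/z$. Hence it acts on the fibre of $L$ at the origin through $G$, and so it acts trivially. Thus $L$ descends. On $Y$ we identify $f^*\omega_{\log}$ with $\omega_{\log}$ by $\frac1p$ times the pullback of forms. This preserves the residues at the $x_i$, so it glues with the identity on the other components. By \eqref{eq:sections}, the descended structure has monodromy $\beta_i'$ at the image of $x_i$. The uncut edges are broad, so there $\beta_i'=\beta_i$ and the nodes remain balanced. This proves the claim. Pullback along $Y_t\to\mathbb P^1$ is the inverse construction.

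Let $\Lambda^\circ$ be obtained from $\Lambda$ by cutting the narrow edges and replacing each $\beta_i$ at $v_0$ by $\beta_i'$. The automorphism $\sigma$ preserves every gluing of the cut nodes, as it is trivial on the fibres there. So we have constructed a finite \'etale map
\[
T_{t,\Lambda}\longrightarrow\Mbar^G_{\Lambda^\circ}\qquad\text{of degree}\quad\prod_{e\text{ narrow}}|G|/\ell_e .
\]
The complex $[A^f\to B^f]$ is a resolution of $R\pi_*L$ for the quotient curves. Our identification of the dualizing sheaves respects the trace: a simple pole at a general point of $\mathbb P^1$ becomes $p$ poles, each with $\frac1p$ of the residue. So the cosection on invariant fields is the cosection of the quotient curve. Hence the fixed part of the Koszul datum is a Koszul datum for the quotient family. By Lemma \ref{lem:integral}, $c^f$ is the pullback of $c$ from $\Mbar^G_{\Lambda^\circ}$.

Each cut raises $1-g(\Lambda)$ by one, and $g(\Lambda)=g-h$. The formula now follows from \eqref{eq:gluing} for $\Lambda^\circ$.
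\end{proof}

\subsection{The moving part}
The Gamma function enters through the following computation.

\begin{lemma}\label{lem:euler}
Let $M$ be a $\sigma$-linearized line bundle on $Y_t$ whose fibre at $x_i$ has weight $-t_i\theta_i$, with $\theta_i\in\Zp$. Let $k_i\in\{0,\dots,p-1\}$ satisfy $\theta_i+k_i\equiv0$. Then the moving part of $(H^1(M)-H^0(M))^\vee$ has Euler class
\[
(-1)^{\chi(M)}\rho\prod_{i=1}^3\leg{t_i}pt_i^{-k_i}\Gamma_p(\theta_i)
\]
times a power of $u$.
\end{lemma}
\begin{proof}
For $a\in\Fp$, let $k_i(a)\in\{0,\dots,p-1\}$ be defined by $t_i(\theta_i+k_i(a))\equiv a$. The part of weight $-a$ in the pushforward of $M$ to $\mathbb P^1$ is a line bundle. Its pullback to $Y_t$ is $M(-\sum k_i(a)x_i)$. So the multiplicity $\nu(a)$ of the weight $a$ in $(H^1-H^0)^\vee$ satisfies
\[
p\,\nu(a)=\sum_ik_i(a)-\deg M-p .
\]
In $\Fp$ we have $a^p=a$ and $\prod_{a\ne0}a=-1$. Also $\deg M+p\equiv\chi(M)+h$ modulo $2$. Hence
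\[
\prod_{a\ne0}a^{\nu(a)}=(-1)^{\chi(M)+h}\prod_{i=1}^3t_i^{\,ph-k_i}P(\theta_i),
\qquad
P(\theta)=\prod_{\substack{0\le k<p\\ \theta+k\not\equiv0}}(\theta+k)^k .
\]
Here $t_i^{ph}$ is the Legendre symbol of $t_i$.

Shifting $k$ gives $P(\theta+1)=-\theta P(\theta)$ for $\theta\not\equiv0$, and $P(1)=-P(0)$. Thus $P(\theta)=P(0)\Gamma_p(\theta)$. Pairing $k$ with $p-k$ gives
\[
P(0)=\prod_{k=1}^h(-1)^{k+1}k=(-1)^h\leg2p\,h! .
\]
Since $\Gamma_p(\frac12)\equiv\Gamma_p(h+1)=(-1)^{h+1}h!$, we have $P(0)=-\rho$. Wilson's theorem gives
\begin{equation}\label{eq:rho}
\rho^2\equiv(-1)^{h+1} .
\end{equation}
So $(-1)^hP(0)^3=\rho$, and the lemma follows.
\end{proof}

\subsection{The congruence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariant is $|G|^{1-g}\int_X\xi$ with $\xi=c\prod\psi_j^{d_j}$. If $g<h$, then $S$ is empty and the invariant is $p$-integral. Let $h\le g<p-1$.

By the normalization sequence, the moving part of $R\pi_*L$ is the moving part of the cohomology of $L|_Y$. It is pulled back from the stack of spin structures on the fixed curve $Y_t$. That stack has dimension zero and automorphism groups of order prime to $p$. So the second factor of \eqref{eq:split} is a constant times a power of $u$.

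We compute the constant by Lemma \ref{lem:euler}, applied to the coarse pushforwards of the $L_\alpha|_Y$. By \eqref{eq:sections}, we have $\theta_i=\theta_\alpha(\beta_i)$ and $k_i=p\theta_\alpha(\beta_i')-\theta_\alpha(\beta_i)$. The Euler characteristics add up to $-D(\beta)$. The constant is therefore
\[
(-1)^{D(\beta)}\rho^s\prod_{i=1}^3\leg{t_i}p^st_i^{-k(\beta_i)}\Gamma_p(\beta_i).
\]
Next we apply Lemma \ref{lem:euler} to $T_Y(-x_1-x_2-x_3)$, for which all $\theta_i=0$. Its cohomology has no fixed part, so passing from the dual back to $H^1$ cancels the sign. The first factor of \eqref{eq:normal} is thus $\rho\prod_i\big(\frac{t_i}p\big)$ times a power of $u$.

Comparing with \eqref{eq:weight}, we see that $j^*\xi/e(N)$ is homogeneous and specializes at $u=1$ to
\[
\leg{|G|}pw_\beta(t)\;c^f\prod_j\psi_j^{d_j}\prod_{\text{free legs}}(-\psi)\prod_{\text{edges}}\frac{\ell_e}{-\psi-\psi'} .
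\]
If $\xi$ has the top degree, Lemma \ref{lem:residue} applies. The theorem then follows from Lemma \ref{lem:fixedpart} and $|G|^{-h}\equiv\big(\frac{|G|}p\big)$.
\end{proof}

\begin{remark}
Throughout, the invariants \eqref{eq:inv} in Theorem \ref{thm:main} are understood to satisfy the dimension constraint $D+\sum d_j=3g-3+n$. The other invariants vanish, and no congruence is asserted for them.
\end{remark}

We record the sums over $\mathcal T$ that occur in examples. Put $m_i=t_i^{-1}$, so that $m_1+m_2+m_3=0$, and let
\[
\Sigma(a,b)=\sum_{x\in\Fp\setminus\{0,1\}}x^a(1-x)^b .
\]
Scaling $m_3$ to $-1$ gives
\begin{equation}\label{eq:sum}
-\sum_{t\in\mathcal T}m_1^am_2^bm_3^{-a-b}=(-1)^{a+b}\Sigma(a,b),
\end{equation}
and the same holds after permuting the indices. Using $\frac1{x(1-x)}=\frac1x+\frac1{1-x}$, we find for $p\ge5$
\begin{equation}\label{eq:values}
\Sigma(1,1)=0,\quad\Sigma(-1,0)=\Sigma(-2,0)=-1,\quad\Sigma(-1,-1)=-2,\quad\Sigma(-2,-2)=-6 .
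\end{equation}

\begin{remark}
As a check, take $W=X^3$, $p=5$ and $g=2$. For $\beta=(J^2,J^2,J)$ we have $w_\beta=m_1m_2m_3^3$. Theorem \ref{thm:main} gives
\[
5\,\langle\psi^a\phi_{J^2},\psi^{4-a}\phi_{J^2}\rangle_2\equiv\Sigma(1-a,a-3)\pmod 5,
\]
which is $0,-1,-2$ for $a=0,1,2$. The known $3$-spin numbers are $\frac1{864}$, $\frac{11}{4320}$ and $\frac{17}{4320}$ \cite{LVX}, in agreement.
\end{remark}

\section{The Calabi--Yau threefold case}\label{sec:cy}

In this section $\hat c=3$ and $G\subset SL_s(\mathbb C)$. All ages are integers, and $s=2q+3$ is odd. A vertex with insertions $v_i$ pairs nontrivially only with $\psi$-monomials of degree
\begin{equation}\label{eq:dim}
\sum_i(1-\deg v_i).
\end{equation}
In particular, invariants with primary marginal insertions satisfy the dimension constraint in every genus. We apply Theorem \ref{thm:main} in genus $g+h$, so that the tripods have genus $g<h$.

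\subsection{The split primes}
\begin{proof}[Proof of Corollary \ref{cor:cy}]
Here $\gamma'=\gamma$ and $k(\gamma)=(p-1)\age\gamma$, so $w_\beta$ does not depend on $t$. For narrow $\gamma$, the reflection formula gives
\[
\Gamma_p(\gamma)\Gamma_p(\gamma^{-1})=\prod_\alpha(-1)^{p-(p-1)\theta_\alpha(\gamma)}=-1 .
\]
For $\beta=(J,\gamma,\gamma^{-1})$ we have $D(\beta)=3h$. With \eqref{eq:rho} this gives $w_\beta=u_p$.

Let $g\ge1$, and let $\Lambda$ have $f$ free legs and $e\geq1$ edges. The three degrees at $v_0$ add up to $3$. So the total of \eqref{eq:dim} over the other vertices is $f-e$. Only tripods with $f\ge e$ contribute, which forces $e=1$. There are three types.
\begin{enumerate}
\item A loop and a free leg. The dependence on $t$ is $t_3/(t_1+t_2)=-m_1m_2/m_3^2$. The sum over $\mathcal T$ vanishes by \eqref{eq:values}.
\item Two free legs and a separating edge, in $3$ arrangements. The contribution is
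\[
\frac{m_3^2}{m_1m_2}\,\langle\psi\phi_J,\phi_{\gamma_1},\dots,\phi_{\gamma_n}\rangle_g .
\]
\item A free leg, a numbered leg and a separating edge, in $6n$ arrangements. The contribution is
\[
\frac{m_3}{m_1}\,\langle\phi_{\gamma_1},\dots,\phi_{\gamma_n}\rangle_g .
\]
\end{enumerate}
By \eqref{eq:sum} and \eqref{eq:values}, the right hand side of Theorem \ref{thm:main} is
\[
u_p\big(-\langle\psi\phi_J,\phi_{\gamma_1},\dots,\phi_{\gamma_n}\rangle_g+n\langle\phi_{\gamma_1},\dots,\phi_{\gamma_n}\rangle_g\big).
\]
For $(g,n)=(1,0)$ this is $-u_p\chi/24$. For $g\ge2$ the dilaton equation gives \eqref{eq:cy}. The last assertion holds because $u_p$ is a unit and there are infinitely many split primes.
\end{proof}

\subsection{The cubic in nine variables}
The sectors $J$, $J^2$ and $1$ have degrees $0$, $3$ and $\frac32$. On $\Mbar^G_{1,J}$ the class $c$ is $1$ for the eight nontrivial spin structures. For the trivial one it is $(-2)^9$, the degree of $(x_\alpha)\mapsto(\bar x_\alpha^2)$. So $\chi=(8-512)/3=-168$. Put $\delta=\lambda\,d/d\lambda$. The dilaton and string equations give
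\begin{equation}\label{eq:y}
\begin{gathered}
\sum_{g\geq1}\langle\psi\phi_J\rangle_g\lambda^{2g-2}=\sum_{g\geq1}\langle\phi_J,\psi^2\phi_J\rangle_g\lambda^{2g-2}=y,\\
\sum_{g\geq1}\langle\psi\phi_J,\psi\phi_J\rangle_g\lambda^{2g-2}=\delta y+y .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
A tripod of genus $0$ without numbered legs would have three free legs, but $J^3\ne J^p$. So $\Theta_g$ is $p$-integral for $g\le h$.

Let $p\equiv1\pmod3$. Then $\big(\frac3p\big)=(-1)^h$, so $u_p=-\Gamma_p(\frac13)^9$. Let $\varpi,\bar\varpi$ be the Frobenius eigenvalues of the Fermat cubic curve. Its Hasse invariant gives
\[
\varpi+\bar\varpi\equiv\frac{(p-1)!}{\big(\frac{p-1}3\big)!^{\,3}}\equiv-\Gamma_p(\tfrac13)^3\pmod p .
\]
The form $\eta(3\tau)^8$ has complex multiplication, with $a_p=\varpi^3+\bar\varpi^3$. Hence $a_p\equiv(\varpi+\bar\varpi)^3\equiv u_p$, and (1) follows from Corollary \ref{cor:cy}.

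Let $p\equiv2\pmod3$. Now $\gamma\mapsto\gamma'$ exchanges $J$ and $J^2$. The factor $t^{-k(\gamma)}$ equals $t^{-3}$, $t^3$ and $1$ for $\gamma=J$, $J^2$ and $1$. Up to order, $\beta$ is $(J,J,1)$, $(J^2,1,1)$ or $(J,J^2,J^2)$. In the first case the trilinear form at $v_0$ vanishes for degree reasons.

Let $\beta=(J^2,1,1)$. The first half-edge leads to another vertex, where it inserts $\phi_J$. By \eqref{eq:dim}, the two broad half-edges either form a loop or both lead to that same vertex. The dependence on $t$ is
\[
\frac{t_1^3}{t_1^2(t_2+t_3)}=-\frac{m_2m_3}{m_1^2}\qquad\text{or}\qquad\frac{t_1^3}{t_1t_2t_3}=\frac{m_2m_3}{m_1^2},
\]
and both sum to zero.

Let $\beta=(J,J^2,J^2)$, which occurs in $3$ arrangements. We have $\big(\frac3p\big)=(-1)^{h+1}$, $D(\beta)=3h+3$ and $\Gamma_p(\frac13)\Gamma_p(\frac23)=1$. Hence
\[
w_\beta=\Gamma_p(\tfrac23)^9\,m_1^3m_2^{-3}m_3^{-3} .
\]
Each half-edge of sector $J^2$ belongs to a loop or inserts $\phi_J$ at another vertex. We distinguish three cases according to the first half-edge. In each case we compute $-\sum_t w_\beta\Cont_\Lambda/\Gamma_p(\frac23)^9$, summed over tripods of genus $g$ with the weight $\lambda^{2g-4}$.
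\begin{enumerate}
\item The first half-edge is a free leg. The two edges end on one vertex or on two, and carry $\psi^a$ and $\psi^{2-a}$. The dependence on $t$ is $m_1^2m_2^{a-2}m_3^{-a}$. By \eqref{eq:y} and \eqref{eq:values}, the term $a=1$ gives $-2(\delta y+y+y^2)$, and the terms $a=0,2$ give $-2y$ together.
\item It forms a loop with one of the other two half-edges. The remaining edge carries $\psi$. The dependence on $t$ is $-m_1^4m_2^{-2}m_3^{-2}$. The two choices give $12y$ together.
\item It inserts $\phi_{J^2}$ at another vertex. By \eqref{eq:dim}, all three edges end at that vertex and carry no $\psi$. By the string equation the vertex has genus $0$. The dependence on $t$ is $m_1^4m_2^{-2}m_3^{-2}$, and we get $-6$.
\end{enumerate}
The total is $-2(\delta y+y^2-4y+3)$. Multiplying by $\frac36\Gamma_p(\frac23)^9$ proves (2).
\end{proof}

\subsection{The differential transcendence}
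The idea is that each congruence gives an infinitesimal symmetry of every differential equation satisfied by $y$. The two symmetries generate a Lie algebra that is too large.

\begin{proof}[Proof of Theorem \ref{thm:trans}]
It suffices to treat $y$. Let $R=\mathbb Q[\lambda^{\pm1}][U_0,U_1,\dots]$, with $\delta U_i=U_{i+1}$. We write $P(y)$ for the value of $P\in R$ at $U_i=\delta^iy$. Let $I$ be the ideal of all $P$ with $P(y)=0$. As $y$ has rational coefficients, we must show that $I=0$.

Adjoin a symbol $Z$ with $\delta Z=U_0Z$. For a differential operator $A$ with coefficients in $\mathbb Q[\lambda^{\pm1}]$, we have $AZ/Z\in R$. The rule $Z\mapsto AZ$ induces a derivation $v_A$ of $R$. It kills $\lambda$, commutes with $\delta$, and satisfies
\[
v_AU_0=\delta(AZ/Z),\qquad[v_A,v_B]=v_{[B,A]} .
\]
We take
\[
A_1=\lambda^{-1}\delta,\qquad A_2=\lambda(\delta-1)(\delta-3).
\]
Theorem \ref{thm:cubic} says that for $p\equiv i\pmod3$ there is a $p$-adic unit $\epsilon_p$ such that
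\begin{equation}\label{eq:py}
p\,y\equiv\epsilon_p\lambda^p\,(v_{A_i}U_0)(y)\pmod{p,\ \lambda^{2p-4}} .
\end{equation}
Moreover the terms of $y$ of degree less than $p-1$ are $p$-integral.

We claim that $v_{A_i}$ preserves $I$. Let $P\in I$ be a polynomial in $\lambda,U_0,U_1,\dots$ with integer coefficients. Write $y=y_0+y_1$, where $y_0$ consists of the terms of degree less than $p-1$. By Taylor's formula,
\[
0=pP(y)\equiv pP(y_0)+\sum_k\frac{\partial P}{\partial U_k}(y_0)\,\delta^k(py_1)\pmod{\lambda^{2p-2}} .
\]
The operator $\delta$ commutes with $\lambda^p$ modulo $p$. So \eqref{eq:py} gives $(v_{A_i}P)(y)\equiv0$ modulo $(p,\lambda^{p-4})$. This holds for infinitely many $p$, so $(v_{A_i}P)(y)=0$. This proves the claim. It follows that $v_A$ preserves $I$ for all $A$ in the Lie algebra $\mathfrak g$ generated by $A_1$ and $A_2$.

Write $\partial=d/d\lambda$. Then $A_1=\partial$, and $A_2$ has leading term $\lambda^3\partial^2$. So $B=[A_2,[A_1,A_2]]$ has leading term $-6\lambda^4\partial^3$. The leading term of $[\lambda^4\partial^3,\lambda^{3k}\partial^{2k}]$ is $k\lambda^{3k+3}\partial^{2k+2}$. Bracketing $A_2$ repeatedly with $B$, we find in $\mathfrak g$ a nonzero operator $\lambda^kf_k(\delta)$ for every $k\ge1$, where $f_k$ is a polynomial.

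Now suppose that $I\ne0$. Choose a nonzero $P\in I$ of least total degree in the $U_i$. Then the linear operator $\mathcal L=\sum_i\frac{\partial P}{\partial U_i}(y)\,\delta^i$ is nonzero, so its kernel in $\mathbb Q(\!(\lambda)\!)$ has finite dimension. Specialize $Z$ to $\lambda^{-7}\exp(\sum\Theta_g\lambda^{2g-2})$. By the above, the kernel contains
\[
\delta\big(\lambda^kf_k(\delta)Z/Z\big)\in\lambda^k\mathbb Q[\![\lambda]\!]
\]
for every $k\geq1$. These series must vanish for large $k$, and then $f_k(\delta)Z=0$. Thus $Z$ is a Laurent polynomial and $y=\delta Z/Z$ is a rational function. Only finitely many primes can then divide the denominators of its coefficients. This contradicts $p\,\Theta_{h+1}\equiv7u_p$, which holds for all $p\equiv1\pmod3$.
\end{proof}

\end{document}
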